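# Continuum limit of the relaxational dynamics of the infinite-range Ising spin glass in a transverse field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the single-spin-flip Monte Carlo dynamics of the Sherrington–Kirkpatrick model in a transverse field, with $N$ spins and $M$ imaginary-time slices. Using a cavity argument we prove that the energy converges to a deterministic function of $s=t(\beta/M)^2$ when $N$ and $M$ diverge at any relative speed. This holds at every positive temperature and for every continuous schedule of the field. The limiting curve is given by mean-field equations with a unique solution. It starts as $-2(\pi-2)\pi^{-3/2}\sqrt s$ for all fields and temperatures. For finite samples and short-range models we prove the scaling law at zero temperature as well.

## I. Introduction

This paper determines how the quantum Sherrington–Kirkpatrick (SK) model relaxes under local Monte Carlo dynamics. Alvarez and Ritort [1] simulated both its critical and its relaxational behavior. At the critical point they proposed $z=4$, whereas the analysis of Miller and Huse [2] and later diagonalizations [3] favor $z=2$. We do not return to that question. For the relaxation they found that energy curves and hysteresis cycles collapse when time is multiplied by $(\beta/M)^2$. They attributed the decay of the energy to tunneling, and expected the same scaling in short-range models.

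Macroscopic equations for this type of dynamics have been obtained with closure approximations by Inoue [4] and by Coolen and Nikoletopoulos [5]. The latter note the $M^2$ time scale for noninteracting spins. They also point out that their slice-resolved equations need $M\ll N^{1/3}$ and rely on an exchange of limits. For the classical model, dynamical mean-field theory [6] has been made rigorous by large deviations [7,8] and, for block and first-order updates, by other methods [9]. These results do not cover $M\to\infty$, where both the coupling between slices and the number of updates per spin diverge. The diffusive limit of one uncoupled chain is due to Fontes, Isopi, Newman and Ravishankar [10], and homogeneous perturbations of it are treated in [11]. To our knowledge, the collapse for the spin glass has not been proved, nor its limiting curve identified.

We have two aims. The first is to prove the collapse in the thermodynamic limit, with no relation between $N$ and $M$, and to obtain exact equations for the curve (Secs. IV and V). The second is to prove it at zero temperature for finite samples and short-range models (Sec. VI). We borrow the cavity idea from [12], and the use of Girsanov densities and of a contraction in time from [7,8]. The main new ingredient is a control of domain walls that is uniform in both $N$ and $M$.

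## II. The Model

The Hamiltonian is
$$\mathcal H=-\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z-\Gamma\sum_i\sigma_i^x .\tag{1}$$
Until Sec. VI the $J_{ij}=J_{ji}$ are independent centered Gaussians of variance $1/N$, and $J_{ii}=0$. Put $\epsilon=\beta/M$. The Trotter formula replaces spin $i$ by a chain $\sigma_i(x)=\pm1$, $x\in\epsilon\mathbb Z/\beta\mathbb Z$, with weight
$$\exp\Big(\epsilon\sum_{x,\,i<j}J_{ij}\sigma_i(x)\sigma_j(x)+B\sum_{x,i}\sigma_i(x)\sigma_i(x+\epsilon)\Big),\qquad e^{-2B}=\theta=\tanh\epsilon\Gamma .\tag{2}$$

Reference [1] does not specify the update rule or the initial state. We start from independent random signs and give each spin a heat-bath update at rate one in the Monte Carlo time $t$. In the time $s=\epsilon^2t$ the flip rate is
$$c=\frac{1-\sigma m}{2\epsilon^2},\qquad m=\tanh(Ba+\epsilon h),\tag{3}$$
where $a=\sigma_i(x-\epsilon)+\sigma_i(x+\epsilon)$ and $h=h_i(x)=\sum_jJ_{ij}\sigma_j(x)$. The transverse field is any continuous function $\Gamma(s)\ge0$ on a fixed interval $[0,s_*]$. It may also depend on $N$ and $M$, provided it converges uniformly. At $\Gamma=0$ the rates are defined by continuity. The observable of [1] is
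$$E_J(s)=-\frac1{NM}\sum_x\sum_{i<j}J_{ij}\sigma_i(s,x)\sigma_j(s,x).\tag{4}$$

Space-time points are written $p=(s,x)$ and $q=(u,y)$. Lattice fields are extended as step functions, and $f(\phi)=\int f\phi\,dp$. The average $\mathbb E$ and the norms $\|\cdot\|_k$ include both disorder and dynamics. Constants $K$ do not depend on $N$ or on $M$, which is taken large. They may depend on $s_*$, $\sup\Gamma$ and, until Sec. VI, $\beta$.

Besides standard martingale theory [13], we use two tools. The entropy inequality states that $Q[F]\le H(Q|P)+\log P[e^F]$. Le Cam's third lemma [14] concerns densities $\Lambda_n=dQ_n/dP_n$. If $(X_n,\Lambda_n)$ converges in law under $P_n$ to $(X,\Lambda)$ and $\mathbb E\Lambda=1$, then under $Q_n$ the variable $X_n$ converges to the law of $X$ weighted by $\Lambda$.

## III. Single-chain results

### A. Changing the field

Consider one chain in a predictable field $h$, and let $n_x$ count its flips at $x$. Define
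$$\nu(\phi)=\frac12\sum_x\int\phi\,1_{\{a=0\}}\,ds,\qquad W(\phi)=-\epsilon\sum_x\int\phi\,(\sigma+m)\,(dn_x-c\,ds),\tag{5}$$
with integrands evaluated before the jump. The measure $\nu$ gives unit weight per unit time to each isolated domain wall, or kink. We write $\nu(I)$ for its mass in a time interval $I$. The martingale $W(\phi)$ is the derivative of the log-likelihood of the trajectory when $h$ is varied in the direction $\phi$. A subscript $s$ restricts either integral to $[0,s]$.

The bracket of $W(\phi)$ is $\frac12\sum_x\int\phi^2(1-m^2)(1+\sigma m)\,ds$. For $a=0$ we have $|m|\le\epsilon|h|$. For $a\ne0$,
$$1-m^2\le\min(1,4\theta^2e^{2\epsilon|h|})\le K\epsilon^2(1+h^2).$$
Hence, for $|\phi|\le1$, the jumps of $W(\phi)$ are at most $2\epsilon$ and
$$\begin{aligned}\langle W(\phi)\rangle&\le2\nu(1)+K\epsilon\int(1+h^2)\,dp,\\ |\langle W(\phi)\rangle-\nu(\phi^2)|&\le K\epsilon\Big[\nu(|h|)+\int(1+h^2)\,dp\Big].\end{aligned}\tag{6}$$

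Call the chain *free* when $h=0$, and denote its rates by $c_0$. Let $H_I$ be the mean entropy of the evolution during $I$ relative to the free evolution, given the past. Its integrand is $c\log(c/c_0)-c+c_0\le(c-c_0)^2/c_0$. This is at most $h^2/2$ for $a=0$, and at most $K\epsilon^2h^2$ for $a\neq0$ and $\epsilon|h|\le1$. For $\epsilon|h|>1$ the integrand is at most $3\epsilon^2h^4$, because $|\log(c/c_0)|\le2\epsilon|h|$. Thus
$$H_I\le K\,\mathbb E\Big[\nu(h^21_I)+\epsilon\int_I(1+h^4)\,dp\Big].\tag{7}$$

Now change $h$ to $h+f$, and use primes for the new quantities. Then $m'-m=\epsilon(1-m^2)\hat f$, with $\hat f/f$ between $e^{-2\epsilon|f|}$ and $e^{2\epsilon|f|}$. It follows that $c'/c-1=-\epsilon(\sigma+m)\hat f$, so the likelihood ratio $\Lambda$ is the stochastic exponential of $W(\hat f)$. Also
$$W'(\phi)-W(\phi)=-\sum_x\int\phi\,(m'-m)\Big[\epsilon\,(dn_x-c\,ds)+\frac{1+\sigma m'}{2\epsilon}\,ds\Big].$$

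In our applications $f$ is independent of the unperturbed chain, its values are bounded or Gaussian of variance at most one, and $\mathbb E[\nu(1+h^2)+\int h^2]\le K$. By (6), the means of $\langle W(\hat f-f)\rangle$, of $|\langle W(\hat f)\rangle-\nu(f^2)|$ and of the sum of fourth powers of the jumps are then at most $K\epsilon\sup_p\mathbb Ef(p)^2$. Expanding the logarithm gives, in probability,
$$\log\Lambda=W(f)-\tfrac12\nu(f^2)+o(1),\qquad W'(\phi)=W(\phi)-\nu(f\phi)+o(1).\tag{8}$$
Different chains never jump together, so their martingales are orthogonal. The first formula can therefore be summed over chains whenever $\sum_j\sup_p\mathbb Ef_j(p)^2\le K$.

### B. The number of kinks

The free chain is a noisy voter model [15]. A spin takes a fresh random sign at rate $\kappa=2\theta^2/[\epsilon^2(1+\theta^2)]\to2\Gamma^2$, and at its other updates it copies a random neighbor. Traced backward, the ancestors of spins are coalescing random walks killed at rate $\kappa$.

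Two such walks at distance $d$ stay apart for a time $r$ with probability at most $Kd/\sqrt r$. Integrating in $r$ also bounds the probability that one is killed before they meet. For any initial state and $0<u\le s$ we obtain
$$\mathbb P\big(\sigma(s,x)\ne\sigma(u,y)\big)\le K\,\frac{|x-y|+\epsilon+\sqrt{s-u}}{\sqrt u}.\tag{9}$$

In particular $\mathbb E[\nu(I)\,|\,\text{past}]\le K\sqrt\tau$ when $|I|=\tau$. Khasminskii's lemma states that an additive functional whose conditional mean remaining increment is always at most $1/2$ has exponential moment at most 2. Applied to $k$ equal parts of $I$, it gives $\mathbb E\exp[\sqrt k\,\nu(I)/(K\sqrt\tau)]\le2^k$. Optimizing Markov's inequality over $k$ gives a Gaussian tail, so for the free chain
$$\mathbb E\Big[\exp\frac{\nu(I)^2}{K\tau}\,\Big|\,\text{past}\Big]\le2 .\tag{10}$$

We transfer this to interacting chains as follows. Let $b(s)=1+\|\nu([0,s])\|_2$ be finite, and suppose that for every $I=[s-\tau,s]$
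$$H_I\le K\big(\|\nu(I)\|_2\,b(s)+\tau\,b(s)^2\big).\tag{11}$$
For several exchangeable chains $H_I$ means the entropy per chain. The entropy inequality and (10) give $\|\nu(I)\|_2^2\le K\tau(1+H_I)$, and hence $\|\nu(I)\|_2\le K(\sqrt\tau+\tau b(s))$. For a small fixed $\tau$ this implies $b(s)\le2b(s-\tau)+K$. So $b$ is bounded, and
$$\|\nu(I)\|_2+H_I\le K\sqrt{|I|}.\tag{12}$$

### C. The continuum chain

A correlation of free spins is the probability that each cluster of ancestors contains an even number of the given points when it is killed or reaches time zero. By Donsker's theorem these probabilities converge to those for coalescing Brownian motions killed at rate $2\Gamma^2$. This defines the law $P$ of a $\pm1$ field, as in [10]. By (9) the field is continuous in probability for $s>0$, and the convergence also holds in $L^2(dp)$.

Write $Y$ for $W$ at $h=0$. The term containing $m$ in (5) involves only creations and annihilations of kinks. Their mean number per site is bounded, since creations have rate at most $\Gamma^2$ and annihilations remove kinks that were created or initially present. This term therefore has variance $O(\epsilon)$. The other term is half the martingale part of $\int\sigma\phi\,dx$.

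By (6) and (10), these martingales and their brackets are tight and uniformly integrable, with continuous limits. For smooth $\phi$ vanishing near $s=0$ the limit is
$$2Y_s(\phi)=\int\sigma\phi(s,x)\,dx-\int_0^s\!\!\int\sigma\,\big(\partial_u+\tfrac12\partial_y^2-2\Gamma^2\big)\phi\;dy\,du,\qquad\langle Y(\phi)\rangle_s=\nu_s(\phi^2).\tag{13}$$
These identities determine $Y$ and $\nu$ from $\sigma$, so the triple converges jointly. The bound (10) persists, and the mean of $\nu$ has a density at most $K/\sqrt s$. The Itô integral $Y(f)$ is defined for all predictable $f$ with $\nu(f^2)<\infty$.

We also need a finite-rank smoothing that looks only at the past. Let $\chi_k\geq0$ be smooth, with supports of diameter at most $\delta$ contained in $s\ge2\delta$. Let their sum be at most one, and equal to one for $s\ge3\delta$. Let $\psi_k$ be a smooth probability density supported within distance $2\delta$ of $\operatorname{supp}\chi_k$, at earlier times. Put $\Pi f=\sum_kf(\psi_k)\chi_k$. If $f$ is independent of the chain, then
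$$\mathbb E\,\nu\big((f-\Pi f)^2\big)=\int\mathbb E\nu(dp)\;\mathbb E(f-\Pi f)^2(p).\tag{14}$$
Suppose that (12) holds, and that $f$ has bounded variance and is uniformly continuous in mean square away from $s=0$, up to errors vanishing with $\epsilon$. Then (14) tends to zero as $\epsilon\to0$ and then $\delta\to0$.

## IV. Mean-field equations

Let $\mu$ be a measure of mass at most one on $\pm1$ fields. Let $R(p,q)$ be a kernel that vanishes for $u>s$ and satisfies $\|R\|=\operatorname{ess\,sup}_p\int|R(p,q)|\,dq<\infty$. Take a continuum free chain $\sigma$ and an independent centered Gaussian field $\xi$, and set
$$\mathbb E\,\xi(p)\xi(q)=C(p,q)=\int\sigma'(p)\sigma'(q)\,\mu(d\sigma'),\qquad h=\xi+R\sigma .\tag{15}$$
Let $Q$ be their joint law weighted by $Z=\exp[Y(h)-\nu(h^2)/2]$, and put $W(\phi)=Y(\phi)-\nu(h\phi)$. We check below that $Q$ is a probability. By Girsanov's theorem $W$ is then a martingale measure with bracket $\nu$, and in the weak sense of (13)
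$$\partial_s\sigma=\tfrac12\partial_x^2\sigma-2\Gamma^2\sigma+2h\nu+2\dot W .\tag{16}$$
The mean-field equations are
$$\mu=\text{law of }\sigma\text{ under }Q,\qquad\int R(p,q)\phi(q)\,dq=Q[\sigma(p)W(\phi)]\tag{17}$$
for all bounded $\phi$. The second equation identifies $R$ as the linear response to an added field.

### A. Normalization

For an orthonormal basis $e_k$ of $L^2(\mu)$ put $f_k(p)=\int\sigma'(p)e_k(\sigma')\,\mu(d\sigma')$. Then $\xi=\sum_kg_kf_k$ with independent standard Gaussians $g_k$, and $\sum_kf_k^2\le1$.

Stop the weight $Z$ and the measure $\nu$ when $\nu([0,s])$ reaches a level $\ell$. Split time further whenever this mass increases by $1/4$. On each piece Novikov's condition holds, by Jensen's inequality and the independence of $\xi$ and $\nu$. The stopped weight thus defines a probability.

Given $\sigma$, the function $\log Z$ is concave and quadratic in $g$. The conditional law of $g$ is therefore Gaussian, with covariance at most the identity, and integration by parts gives
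$$Q[g_k\,|\,\sigma]=Q[W(f_k)\,|\,\sigma].\tag{18}$$
Consequently $Q[\xi(p)^2|\sigma]\le1+Q[S^2|\sigma]$, where $S^2=\sum_kW(f_k)^2$.

Apply this up to time $s$. Burkholder's inequality gives $\|S^2\|_2\le Kb(s)$. Since $H_I=\frac12Q[\nu(h^21_I)]$ and $|R\sigma|\le\|R\|$, condition (11) holds. So (12) holds uniformly in $\ell$, and the probability of stopping tends to zero as $\ell\to\infty$. Thus $Q$ is a probability and, for $|\phi|\le1$,
$$\|\nu(I)\|_2\le K|I|^{1/2},\qquad\|W(\phi1_I)\|_4\le K|I|^{1/4}.\tag{19}$$
The constant depends on $(\mu,R)$ only through a bound on $\|R\|$.

### B. Uniqueness

Interpolate linearly, with parameter $\lambda\in[0,1]$, between two pairs $(\mu,R)$ whose differences are $\Delta\mu$ and $\Delta R$. Let $\partial_\phi$ be the derivative with respect to $h$ in the direction $\phi$. Then $\partial_\phi Z=W(\phi)Z$ and $\partial_\phi W(\psi)=-\nu(\phi\psi)$.

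At fixed $\sigma$, Gaussian integration by parts shows that $d/d\lambda$ acts inside the average over $\xi$ as
$$\partial_{\Delta R\sigma}+\tfrac12\int\Delta\mu(d\sigma')\,\partial_{\sigma'}^2 .$$
For a bounded function $F$ of the chain up to time $s$ this gives
$$\frac d{d\lambda}Q[F]=Q[FD],\qquad\frac d{d\lambda}Q[FW_s(\phi)]=Q\big[F\,(W_s(\phi)D+\partial_\phi D)\big],\tag{20}$$
where
$$\begin{aligned}D&=W_s(\Delta R\sigma)+\tfrac12\int\big[W_s(\sigma')^2-\nu_s(1)\big]\Delta\mu(d\sigma'),\\ \partial_\phi D&=-\nu_s(\phi\,\Delta R\sigma)-\int\nu_s(\phi\sigma')\,W_s(\sigma')\,\Delta\mu(d\sigma').\end{aligned}$$
The bounds (19), which are uniform in $\lambda$, justify the integration over $\sigma$.

Suppose that two solutions of (17) agree up to time $s_0$, and let $s=s_0+\tau$. Let $d$ be the sum of $\|\Delta R\|$ and the total variation of $\Delta\mu$, both restricted to $[0,s]$. The integrals against $\Delta\mu$ vanish when $s$ is replaced by $s_0$, and so does $\Delta R\sigma$ before $s_0$. After subtracting these zeros, every term contains an increment of $W$ or $\nu$ over $[s_0,s]$. By (19), for $|\phi|\le1$,
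$$\|D\|_2+\|\partial_\phi D\|_1\le K\tau^{1/4}d .$$
Integrate (20) over $\lambda$, taking $F=\sigma(p)$ in the second formula. By (17) the result is $d\le K\tau^{1/4}d$. Hence $d=0$ for a small $\tau$ independent of $s_0$. Iterating from $s_0=0$ shows that (17) has at most one solution. Existence will follow from Sec. V.

### C. The energy

For a solution, (17) and (18) give $Q[\sigma(p)\xi(p)]=\int R(p,q)C(p,q)\,dq$. The memory term $R\sigma$ contributes the same amount to $Q[\sigma(p)h(p)]$. We therefore define
$$e(s)=-\tfrac12Q[\sigma(p)h(p)]=-\int R(p,q)\,C(p,q)\,dq .\tag{21}$$
This is independent of $x$ by uniqueness. It is continuous for $s>0$, because $\sigma$ is continuous in probability.

To obtain the short-time behavior, interpolate between $(0,0)$ and the solution. On $[0,s]$, equations (17) and (19) give $\|R\|\le Ks^{1/4}$. Hence $\|D\|_2\le Ks^{1/2}$ and $\|\partial_\phi D\|_1\le Ks^{3/4}$. By (20), $C$ and $R$ differ from their free values by $O(s^{1/2})$ and $O(s^{3/4})$ respectively.

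The free values can be computed on the line without killing, at a cost $O(s)$ in (21). Two ancestors at distance $2\epsilon$ stay apart for a time $u$ with probability asymptotic to $2\epsilon/\sqrt{\pi u}$. The mean of $\nu$ therefore has density $1/(2\sqrt{\pi u})$. By (13), the free response is $(\pi u)^{-1/2}$ times the Gaussian kernel of variance $s-u$ in $x-y$.

The free equal-time correlation at distance $r$ is $\mathbb P(\sqrt{2u}\,|g_1|>r)$. The two-time correlation is its convolution with the same Gaussian kernel. The integral over $y$ in (21) thus produces
$$\mathbb P\big(\sqrt u\,|g_1|>\sqrt{s-u}\,|g_2|\big)=\frac2\pi\arcsin\sqrt{u/s},$$
and we find
$$e(s)=-\frac2\pi\int_0^s\frac{\arcsin\sqrt{u/s}}{\sqrt{\pi u}}\,du+O(s^{3/4})=-\frac{2(\pi-2)}{\pi^{3/2}}\sqrt s+O(s^{3/4}).\tag{22}$$

## V. Cavity results

We can now prove the main result. *For every $\beta<\infty$ and every continuous schedule $\Gamma\ge0$, equations (17) have exactly one solution. If $N,M\to\infty$ in any manner, then*
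$$\sup_{s\le s_*}\mathbb E\,|E_J(s)-e(s)|\to0,\qquad\frac1N\sum_i\sigma_i(p)\sigma_i(q)\to C(p,q),\tag{23}$$
*where the second limit holds in probability for points with positive times.*

### A. Uniform bounds

Consider $n\le N$ chains with couplings of variance $1/N$, up to time $s$. The derivative of their log-likelihood with respect to $J_{ij}$ is $S_{ij}=W_i(\sigma_j)+W_j(\sigma_i)$. Put $S_i^2=N^{-1}\sum_{j\neq i}S_{ij}^2$, and let $\mathbb E_\sigma$ denote the average conditional on all trajectories. Gaussian integration by parts and Cauchy–Schwarz give, at every point $p$,
$$\mathbb E_\sigma h_i^{2k}\le(2k-1)\,\mathbb E_\sigma h_i^{2k-2}+\mathbb E_\sigma\big[|h_i|^{2k-1}S_i\big].$$
By Young's inequality,
$$\mathbb E_\sigma h_i^2\le2+\mathbb E_\sigma S_i^2,\qquad\mathbb E_\sigma h_i^4\le K(1+\mathbb E_\sigma S_i^4).\tag{24}$$

Burkholder's inequality, exchangeability, (6) and (24) give
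$$\mathbb ES_i^4\le Kb(s)^2+K\epsilon^2\,\mathbb ES_i^4 .$$
All these quantities are finite, so $\|S_i^2\|_2\le Kb(s)$ for small $\epsilon$. The measure $\nu_i$ depends only on the trajectories, so (24) can be inserted into (7). This yields (11), and therefore (12).

The fourth moments of $h_i(p)$ and $W_i(\phi)$ are thus bounded. By convexity and superadditivity of entropy, any $k$ chains have entropy at most $Kk$ relative to free chains. In particular, events of vanishing free probability have vanishing probability for one interacting chain. Each chain inherits tightness and the uniform continuity in probability implied by (9).

### B. The cavity system

Decouple chain 1, so that it is free and independent of the others. Keep the unused couplings $J_{1j}$ as independent variables. For $j\ge2$ let $X_j$ consist of $\sigma_j\in L^2$, the measure $\nu_j$, and the numbers $h_j(\phi),W_j(\phi)$ for a countable dense family of smooth functions. Along a subsequence, the empirical law of the $X_j$ converges in distribution to a possibly random law $\mathcal M$. The bounds above make the quadratic averages used below converge as well.

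Let $\mu$ be the law of $\sigma$ under $\mathcal M$. The entropy bound for $k$ chains passes to the limit by lower semicontinuity. The entropy per coordinate of a mixture of product measures is the mean entropy of its factors, so $\mathbb EH(\mu|P)\le K$. The same applies to the pair $(\sigma,\nu)$. Almost surely, therefore, $\mu\ll P$ and the measure $\mathcal M[\nu]$ is absolutely continuous. Call its mass $v$.

We also have
$$\mathcal M[W(\phi)^2]=\mathcal M[\nu(\phi^2)],\qquad\mathcal M[\sigma(\psi)W(\phi)]=0,\tag{25}$$
the second identity holding when the support of $\psi$ precedes that of $\phi$. Indeed, up to $O(\epsilon)$ in mean, the error in either identity at finite $N$ is an average of $N-1$ orthogonal variables of bounded variance.

The first identity extends $W$ to bounded Borel functions. The formula
$$\int R(p,q)\phi(q)\,dq=\mathcal M[\sigma(p)W(\phi)]$$
then defines a kernel with $\|R\|\le\sqrt v$. By the second identity it vanishes for $u>s$.

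### C. Restoring the chain

Switching on the $J_{1j}$ adds the field $h_1=\sum_jJ_{1j}\sigma_j$ to chain 1, and the field $J_{1j}\sigma_1$ to chain $j$. By (8), the likelihood ratio satisfies
$$\log\Lambda=Y_1(h_1)-\tfrac12\nu_1(h_1^2)+\eta-\tfrac12\sum_jJ_{1j}^2\nu_j(1)+o(1),\qquad\eta=\sum_jJ_{1j}W_j(\sigma_1).\tag{26}$$
By independence and (12), $\sum_jJ_{1j}^2\nu_j(1)$ converges to $v$.

In the other terms replace $h_1$ by $\Pi h_1$, and replace $\sigma_1$ by $\Pi\sigma_1$ inside $\eta$. By (6), the errors are controlled by (14). That estimate applies because $h_1$ is independent of chain 1, $\sigma_1$ is independent of the other chains, and
$$\mathbb E(h_1-\Pi h_1)^2\le\mathbb E(\sigma_2-\Pi\sigma_2)^2 .$$

After this replacement only finitely many linear forms in the $J_{1j}$ occur. Given the other chains they are Gaussian, and their covariances are empirical averages that converge to those of $\mathcal M$. We may thus let $N,M\to\infty$ and then $\delta\to0$.

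The limit has the following description. Given $\mathcal M$, the chain $\sigma$ has law $P$. Given also $\sigma$, the pair $(h,\eta)$ is centered Gaussian, with
$$\operatorname{Cov}(h(p),h(q))=C(p,q),\qquad\operatorname{Cov}(h(p),\eta)=(R\sigma)(p),\qquad\operatorname{Var}\eta=v .$$
The last equality uses (25) and $\sigma^2=1$. The limiting likelihood is
$$\Lambda=e^{\eta-v/2}\,\exp\big[Y(h)-\tfrac12\nu(h^2)\big],$$
where $Y(h)$ is the limit in probability of $Y(\Pi h)$.

The first factor shifts the mean of the Gaussian field. It turns $h$ into $\xi+R\sigma$, with $\xi$ independent of $\sigma$. Convergence in probability survives this absolutely continuous change of law, and $\Pi h$ is predictable. Hence $Y(h)$ becomes the Itô integral of $\xi+R\sigma$, and the second factor is the weight $Z$ of Sec. IV. By Sec. IV A, $\mathbb E[\Lambda|\mathcal M]=1$.

Le Cam's lemma now applies. In the fully coupled system, the limiting law of $X_1$ given $\mathcal M$ is the one produced by $Q$ from $(\mu,R)$. The coordinate $W_1$ is identified by the second formula in (8). Restoring the couplings changes the coordinates of $X_j$, $j\ge2$, by $o(1)$ in probability, so $\mathcal M$ is also the limiting empirical law of all $N$ chains.

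These chains are exchangeable. The conditional law of $X_1$ given $\mathcal M$ is therefore $\mathcal M$ itself, which means that $(\mu,R)$ solves (17) almost surely. This proves existence. By uniqueness, $\mathcal M$ is deterministic and does not depend on the subsequence.

### D. Convergence of the energy

The second limit in (23) follows by replacing $\sigma_i$ with $\Pi\sigma_i$. For the first, write
$$E_J=-\frac1{2\beta N}\sum_i\int\sigma_ih_i\,dx .$$
Average this against a smooth function of time and make the same replacement. The error is small in $L^1$ because $\mathbb Eh_i^2\le K$. What remains is a uniformly integrable empirical average, so time averages of $E_J$ converge in $L^1$ to those of $e$.

To remove the time average, use
$$|E_J(s)-E_J(u)|\le\|J\|_{\rm op}\Big(\frac1{NM}\sum_{i,x}|\sigma_i(s,x)-\sigma_i(u,x)|^2\Big)^{1/2}$$
and $\mathbb E\|J\|_{\rm op}^2\le K$. This gives uniform convergence away from $s=0$.

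Finally, for free chains $\sqrt N E_J$ is conditionally centered Gaussian with variance at most $1/2$. The entropy inequality and (12) then give $\mathbb EE_J(s)^2\le K(\sqrt s+1/N)$ for the coupled system. This covers small times and completes the proof of (23).

## VI. Zero-temperature relaxation

We now take deterministic couplings on any finite graph of degree at most $d_0$, with $|J_{ij}|\le J_0$. This includes every finite SK sample and short-range models with bounded couplings. Let $G_{ij}(s)=\mathbb E\,\sigma_i(s,0)\sigma_j(s,0)$ for a bond $ij$, so that $\mathbb EE_J=-N^{-1}\sum_{i<j}J_{ij}G_{ij}$. We will show the following.

*For every $s>0$, $G_{ij}(s)$ converges as $\epsilon\to0$ at fixed $\beta$. It also has a single limit as $\epsilon\to0$ and $\beta\to\infty$ in any manner. For given $d_0$ and $J_0$, both convergences are uniform over graphs and couplings.*

### A. Locality

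Measure the distance between sites $z=(i,x)$ by adding the graph distance and the distance in imaginary time. Fix a site $o$. Define a cut system $\sigma'$ by multiplying the fields by a continuous cutoff, equal to one within distance $L$ of $o$ and to zero beyond $L+1$. Put $w(z)=\min(1,e^{\operatorname{dist}(z,o)-L})$.

Couple the two systems with the same initial state and the same clocks. At an update both first make the same free move. Each then reverses the result with the smallest probability that gives the mean $m$ of (3), using a common uniform variable.

Let $\zeta(z)$ indicate that the two systems disagree at $z$. Let $k(z)$ be the number of systems in which the two chain neighbors of $z$ differ. Since the fields are bounded, reversals at $z$ have rate at most $K(k(z)/\epsilon+\epsilon)$. If the systems agree at both neighbors, exactly one of them reverses at rate $|m-m'|/(2\epsilon^2)$. The rate of updates that involve a reversal and leave a disagreement at $z$ is therefore at most
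$$K\Big(\frac{k(z)}\epsilon+\epsilon\Big)\Big[\sum_{z'\sim z}\zeta(z')+1_{\{w(z)=1\}}\Big],\tag{27}$$
where $z'$ runs over the neighbors of $z$ in the chain and in the graph.

Define
$$\rho=\sup_y\frac{\mathbb Ek(y)}\epsilon,\qquad U=\sup_z\frac{\mathbb E\zeta(z)}{w(z)},\qquad V=\sup_{y,z}\frac{\mathbb E[k(y)\zeta(z)]}{\epsilon\,w(z)} .$$
For two sites $y,y'$ of one chain, in either system, consider $\mathbb E[1_{\{\sigma(y)\ne\sigma(y')\}}\zeta(z)]$. Copying moves act on $(y,y',z)$ as coalescing walks, and the function vanishes when $y=y'$. Fresh signs increase it at rate at most $Kw(z)U$. Reversals at $y$ or $y'$, when these differ from $z$, contribute at most $Kw(z)(U+V)$. By (27), reversals at $z$ contribute at most $Kw(z)(U+V+\rho+1)$.

Let $z_r$ be the walk started at $z$. For $|y-y'|=2\epsilon$ and $r\le s_*$,
$$\mathbb Ew(z_r)\le Kw(z),\qquad\mathbb E\big[w(z_r);\ y,y'\text{ have not met}\big]\le K\epsilon\,r^{-1/2}w(z).\tag{28}$$
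To see this, bound $w(z_r)/w(z)$ by $e^{z_r-z}+e^{z-z_r}$, where $z_r-z$ is the displacement along the chain. Up to a bounded factor, each exponential is a change of measure that multiplies the jump rates of $z_r$ by $e^{\pm\epsilon}$. The gap between the other two walks is then dominated by a walk with constant bounded drift. By the reflection principle, that walk avoids zero with probability at most $K\epsilon/\sqrt r$.

Apply Duhamel's formula to this three-point function and to each of its two factors. Since $\zeta=0$ initially, (28) gives
$$\begin{aligned}\rho(s)&\le\frac K{\sqrt s}+K\int_0^s\frac{1+\rho(u)}{\sqrt{s-u}}\,du,\\ (U+V)(s)&\le K\int_0^s\frac{(U+V+\rho+1)(u)}{\sqrt{s-u}}\,du .\end{aligned}$$
Iterating once and using Gronwall's lemma, we get $\rho\le K/\sqrt s$ and $U+V\le K$. Near $o$ the two systems thus disagree with probability at most $Ke^{-L}$, uniformly in $N$, $M$ and $\beta$.

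### B. Passing to the limit

Take $o=(i,0)$. The likelihood of the cut system relative to free chains involves boundedly many chains in a bounded window of imaginary time. In that window the estimates of Sec. III are uniform in $\beta$. The construction of Sec. III C also applies when $\beta\to\infty$, with Brownian motions on the line.

Under the free law each cut field $h_l$ is bounded and independent of chain $l$. By (8) and (14), the likelihood converges, jointly with the spins, to
$$\exp\sum_l\big[Y_l(h_l)-\tfrac12\nu_l(h_l^2)\big].$$
This has mean one by (10) and Novikov's condition. Le Cam's lemma and (9) give the convergence of $G_{ij}$ for the cut system, and letting $L\to\infty$ removes the cutoff.

For each $L$ there are finitely many possible neighborhoods, and their couplings range over a compact set. The argument allows the couplings to converge along the sequence, which proves the stated uniformity.

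### C. Long times

Finally, fix the sample, $\beta<\infty$ and a constant $\Gamma>0$. We show that there is no time scale slower than $(M/\beta)^2$.

Trace all free spins backward from $s=1$, at first ignoring the killing. By the meeting estimate of Sec. III B, the mean number of distinct ancestors at $s=1/2$ is bounded uniformly in $M$. All of them are therefore killed before time zero with probability at least some $k_0>0$. On this event, free evolutions from any two initial states coincide at $s=1$.

The fields are bounded, so the computation leading to (7) also gives $\mathbb E[-\log\Lambda]\le K$ under the free law. Hence $\mathbb P(\Lambda<\alpha)\le k_0/3$ for some $\alpha>0$ independent of $M$ and of the initial state. The two interacting laws at $s=1$ then have a common part of mass at least $\alpha k_0/3$.

By iteration, the distance to the measure (2) decays exponentially in $s$, uniformly in $M$. The Trotter formula shows that the limiting curve $G_{ij}(s)$ tends to the quantum thermal average $\langle\sigma_i^z\sigma_j^z\rangle_\beta$. This in turn tends to the ground-state value as $\beta\to\infty$.

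## VII. Conclusions

We have proved the collapse observed in [1] for heat-bath dynamics from a random start. At every positive temperature the limits $N\to\infty$ and $M\to\infty$ can be taken in any order, the energy is self-averaging, and the curve is determined by (15)–(17) and (21) with no closure approximation. Arbitrary continuous schedules are allowed, so hysteresis cycles and simulated quantum annealing are included. For finite samples and short-range models the collapse also holds at zero temperature.

The results qualify the interpretation of the decay as tunneling. The leading term in (22) does not contain $\Gamma$. Moreover, (23) holds for uniformly converging schedules, so $e(s)$ is continuous as $\Gamma\to0$, where no kinks are created at all. The initial decrease of the energy comes from the drift of the kinks present in the starting configuration.

Two questions remain open. Our thermodynamic estimates depend on $\beta$, so we have not proved that $e(s)$ converges when $\beta\to\infty$ is taken after $N\to\infty$. We have also not shown that the infinite system relaxes monotonically or reaches its equilibrium energy as $s\to\infty$. Both are now questions about the single-chain equations (17).

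## References

[1] J. V. Alvarez and F. Ritort, arXiv:cond-mat/9603012.

[2] J. Miller and D. A. Huse, Phys. Rev. Lett. **70**, 3147 (1993).

[3] P. Sen, P. Ray and B. K. Chakrabarti, arXiv:cond-mat/9705297.

[4] J. Inoue, arXiv:1004.2943.

[5] A. C. C. Coolen and T. Nikoletopoulos, arXiv:2010.12334.

[6] H. Sompolinsky and A. Zippelius, Phys. Rev. B **25**, 6860 (1982); H.-J. Sommers, Phys. Rev. Lett. **58**, 1268 (1987).

[7] G. Ben Arous and A. Guionnet, Ann. Probab. **25**, 1367 (1997); A. Guionnet, Probab. Theory Relat. Fields **109**, 183 (1997).

[8] M. Grunwald, Probab. Theory Relat. Fields **106**, 187 (1996).

[9] Y. Dandi, D. Gamarnik, F. Pernice and L. Zdeborová, arXiv:2506.09877 and arXiv:2603.14573.

[10] L. R. G. Fontes, M. Isopi, C. M. Newman and K. Ravishankar, arXiv:math/0404505.

[11] C. M. Newman, K. Ravishankar and E. Schertzer, arXiv:1607.06058.

[12] M. Mézard, G. Parisi and M. A. Virasoro, *Spin Glass Theory and Beyond* (World Scientific, 1987).

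[13] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed. (Springer, 2003).

[14] A. W. van der Vaart and J. A. Wellner, *Weak Convergence and Empirical Processes* (Springer, 1996), Sec. 3.10.

[15] R. J. Glauber, J. Math. Phys. **4**, 294 (1963); T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).
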